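\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{Quark and field angular momentum in QCD:\\ the least possible violation of the rotation algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard gauge-invariant quark orbital and gluon angular momenta do not separately obey the rotation algebra. We ask how much of this failure can be removed by a nonlocal, nonperturbative redefinition. We allow any potential term that is gauge covariant, transforms as a vector, depends continuously on the gluon field, and vanishes at the origin and at infinity. On $SU(N)$ fields with $r^2\|gB_r\|\le\Lambda$, the least worst-case violation of the canonical commutators by an operator of the form $\vec x\times\vec p$ is exactly $\lfloor2\Lambda\rfloor/2$. The algebra can therefore be restored if and only if $\Lambda$ is below the Dirac monopole value $1/2$, and in that range we construct the operator explicitly. When a radial field term of monopole type is also allowed, the threshold is unchanged and the violation still grows linearly with $\Lambda$. In that case every tunneling path between topological sectors forces a violation of at least $1/8$, and this constant is sharp.
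\end{abstract}

\section{INTRODUCTION}

Polarized muon scattering \cite{emc} showed that the quark spins account for only part of the spin of the nucleon. The remainder is attributed to quark orbital motion and to the gluon field \cite{jm}. In the gauge-invariant decomposition of Ji \cite{ji},
\begin{equation}\label{J}
\vec J=\vec S+\vec L+\vec G=\int d^3x\left[\tfrac12\psi^\dagger\vec\Sigma\psi
+\psi^\dagger\,\vec x\times(-i\vec D)\psi+\vec x\times(\vec E^a\times\vec B^a)\right].
\end{equation}
We set $\hbar=1$ and take the gauge group to be $SU(N)$, $N\ge2$. The coupling is included in the matrices $\vec A=g\vec A^aT^a$ and $\vec B=g\vec B^aT^a$, so that $\vec D=\vec\nabla-i\vec A$. The total operator obeys
\begin{equation}\label{su2}
[J^i,J^j]=i\epsilon^{ijk}J^k ,
\end{equation}
but $\vec L$ and $\vec G$ do not \cite{cw,sd}.

Singleton and Dzhunushaliev \cite{sd} compared this situation with the charge--monopole system, where Eq.~(\ref{su2}) leads to the Dirac condition \cite{lwp}. Assuming static gauge fields, they found that $\vec L+\vec G$ obeys Eq.~(\ref{su2}) only if the color fields are restricted. They also noted that $\vec L$ alone obeys it when $\vec x\cdot\vec B=0$.

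Chen {\it et al.} \cite{chen} later split the potential as $\vec A=\vec A_{\rm pure}+\vec A_{\rm phys}$ and kept only the pure-gauge part in the quark operator. The result is gauge invariant and obeys Eq.~(\ref{su2}) wherever the splitting exists. Many variants followed; see Refs.~\cite{ll,hatta26} for reviews. Chen {\it et al.} proposed to deal with Gribov copies by supplementary conditions, while Wakamatsu \cite{wak} noted that fields of nontrivial topology might matter. It is known that there is no continuous global gauge fixing \cite{gs}, that the Coulomb gauge is discontinuous along an instanton \cite{jmr}, and that this obstructs a gauge-invariant dressed quark field \cite{lm}. These results concern exactly pure-gauge backgrounds. They do not say at what field strength the algebra becomes unattainable, or whether another operator could obey it to good accuracy.

We answer both questions. The sum $\vec L+\vec G$ needs no restriction on the fields. A restriction appears when the quark and gluon parts are required to obey Eq.~(\ref{su2}) separately: the radial color magnetic field must stay below that of a Dirac monopole. Beyond this point the unavoidable violation rises in steps of $1/2$, with one step at each Dirac value. The precise statements are Theorems 1 and 2 at the end of the next section.

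\section{QUARK ORBITAL ANGULAR MOMENTUM}

We move an arbitrary potential term from the gluon part to the quark part:
\begin{equation}\label{Lp}
\vec L'=\int d^3x\,\psi^\dagger\vec\ell\,\psi,\qquad
\vec\ell=-i\vec x\times\vec D+\vec\Phi[A](\vec x),\qquad
\vec G'=\vec G-\int d^3x\,\psi^\dagger\vec\Phi\,\psi .
\end{equation}
The components of $\vec\Phi$ are Hermitian color matrices, which may depend nonlocally and nonpolynomially on $A$. Thus $\vec\ell$ rotates the position of the quark and accompanies this by an arbitrary color rotation. Ji's choice is $\vec\Phi=0$. A splitting of the potential gives $\vec\Phi=\vec x\times\vec A_{\rm phys}$.

We define the violation $\vec\Omega$ by
\begin{equation}\label{Om}
[\ell^i,\ell^j]=i\epsilon^{ijk}(\ell^k+\Omega^k).
\end{equation}
The operator $\vec\ell$ acts separately on each sphere $|\vec x|=r$, which we identify with the unit sphere. There it can be written uniquely as
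\begin{equation}\label{W}
\vec\ell=-i\vec x\times\vec\nabla+\vec W,\qquad \vec W=-\hat x\times\vec a+\hat x\,q ,
\end{equation}
with $\vec a$ tangent to the sphere. On the sphere we write $D=d-ia$ and $da-ia\wedge a=b\,\omega$, where $\omega=\sin\theta\,d\theta\wedge d\phi$. On matrices, $a$ acts by commutation.

For constant vectors $\xi,\eta$, put $\zeta=\xi\times\eta$. Since $(\xi\times\hat x)\times(\eta\times\hat x)=(\zeta\cdot\hat x)\hat x$, the terms of $[\xi\cdot\vec\ell,\eta\cdot\vec\ell\,]$ without $q$ give $i\zeta\cdot(-i\hat x\times\vec D+\hat x\,b)$. The terms linear in $q$ give $i\zeta\cdot(2\hat x\,q-\vec Dq)$, and the quadratic term vanishes. Hence
\begin{equation}\label{Omega}
\vec\Omega=\hat x\,(b+q)-\vec Dq .
\end{equation}
For Ji's operator $q=0$ and $b=r^2B_r$, which reproduces the known result $\vec\Omega=\vec x\,(\vec x\cdot\vec B)$. For a monopole $b$ is constant, and the field term $q=-b$ cancels the violation \cite{lwp}. We call $\vec\ell$ {\it orbital} if $q=0$. This means that it has the form $\vec x\times(-i\vec\nabla-\vec A')$ for some potential $\vec A'$.

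Let $\|X\|$ be the operator norm of a matrix. For a vector of matrices put $|\vec X|=\max_{|\xi|=1}\|\xi\cdot\vec X\|$. Let ${\cal A}_\Lambda$ be the set of smooth, compactly supported potentials satisfying the gauge-invariant bound
\begin{equation}\label{bound}
r^2\|B_r(\vec x)\|\le\Lambda\qquad\hbox{for all }\vec x .
\end{equation}
The other components of $\vec B$ are not restricted. A rule $\vec\Phi[A](\vec x)$, defined for $A\in{\cal A}_\Lambda$ and $\vec x\ne0$, is called {\it admissible} if it has three properties.
\begin{enumerate}
\item[(a)] {\it Covariance.} It is a vector under rotations about the origin. For every smooth gauge transformation $U$ that is constant outside a ball, $\vec\Phi[A^U]=U\vec\Phi[A]U^{-1}$, where $A^U=UAU^{-1}+iU\,dU^{-1}$.
\item[(b)] {\it Continuity.} Let $A_s$, $0\le s\le1$, be a smooth path in ${\cal A}_\Lambda$ with supports in a common ball. Then $\vec\Phi[A_s](\vec x)$ and its first angular derivatives are jointly continuous in $(s,\vec x)$.
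\item[(c)] {\it End behavior.} Along each such path, $\vec\Phi\to0$ as $r\to0$ and as $r\to\infty$, uniformly in $s$ and $\hat x$.
\end{enumerate}
For $\vec\Phi=\vec x\times\vec A_{\rm phys}$, condition (c) holds if $\vec A_{\rm phys}$ is bounded at the origin and falls faster than $1/r$. This fall-off guarantees that the surface term dropped in Ref.~\cite{chen} vanishes for Coulombic electric fields.

The least worst-case violation is
\begin{equation}
\delta(\Lambda)=\inf_{\Phi\ {\rm admissible}}\ \sup_{A\in{\cal A}_\Lambda}\ \sup_{\vec x\neq0}\ |\vec\Omega(\vec x)| .
\end{equation}
We write $\delta_{\rm orb}(\Lambda)$ when the infimum is restricted to orbital operators.

\medskip\noindent{\bf Theorem 1.} {\it Let $N\ge2$, $\Lambda\geq0$ and $n=\lfloor2\Lambda\rfloor$. Then
\begin{equation}\label{main}
\delta_{\rm orb}(\Lambda)=\frac n2,\qquad \delta_n\le\delta(\Lambda)\le\frac n2 ,
\end{equation}
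where $\delta_n\geq0$ is defined by
\begin{equation}\label{dn}
\sqrt{\delta_n}+\kappa\,\delta_n=\frac n2,\qquad \kappa=4-2\sqrt2 .
\end{equation}
An admissible rule with $\vec\Omega=0$ throughout ${\cal A}_\Lambda$ exists if and only if $\Lambda<1/2$.}

\medskip
Here $\delta_1=1/8$, and $\delta_n/(n/2)\to(2+\sqrt2)/4\approx0.85$ for large $n$. The second result requires neither rotational covariance nor a bound on the fields.

\medskip\noindent{\bf Theorem 2.} {\it Let $\vec\ell_s=-i\vec x\times\vec\nabla+\vec W_s$, $0\le s\le1$. Assume that the Hermitian matrices $\vec W_s$ and their first angular derivatives are jointly continuous in $(s,\vec x)$ for $\vec x\ne0$, and that $\vec W_s\to0$ uniformly as $r\to0$ and $r\to\infty$. Suppose that $\vec\ell_1=U\vec\ell_0U^{-1}$, where $U$ is smooth, has a limit at infinity and has nonzero winding number. Then $|\vec\Omega_s(\vec x)|\ge1/8$ at some $(s,\vec x)$. If every $\vec\ell_s$ is orbital, the same holds with $1/2$ in place of $1/8$. Neither constant can be increased.}

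\medskip
The upper bounds in Theorem 1 are proved in Section 4, and the inequalities of Theorem 2 in Section 5. Section 6 gives the lower bounds in Theorem 1 and the sharpness of Theorem 2.

\section{FIELD ANGULAR MOMENTUM}

The same $\vec\Omega$ controls the gluon commutators. To see this we use the canonical equal-time relations of the bare fields in temporal gauge, including $[A^a_i(\vec x),E^b_j(\vec y)]=-i\delta^{ab}\delta_{ij}\delta^3(\vec x-\vec y)$. Physical states are annihilated by ${\cal G}^a=(\vec D\cdot\vec E)^a-g\psi^\dagger T^a\psi$.

Let $v=\xi\times\vec x$, and let $({\cal L}_vA)_j=v_i\partial_iA_j+A_i\partial_jv_i$. We have $v\cdot(\vec E^a\times\vec B^a)=E^a_jv_iF^a_{ij}$ and $v_iF_{ij}=({\cal L}_vA)_j-D_j(v\cdot\vec A)$. One integration by parts gives the standard identity
\begin{align}
\xi\cdot(\vec L+\vec G)&=\xi\cdot\vec K+\int d^3x\,(v\cdot\vec A^a)\,{\cal G}^a,\nonumber\\
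\xi\cdot\vec K&=\int d^3x\left[\psi^\dagger(-iv\cdot\vec\nabla)\psi+E^a_j({\cal L}_vA^a)_j\right].
\end{align}
The operator $\vec K$ is the canonical generator of rotations on everything except the Dirac index. It obeys Eq.~(\ref{su2}) and preserves Gauss's law. By (a), $\vec L'$ is gauge invariant and $[K^i,L'^j]=i\epsilon^{ijk}L'^k$.

Functionals of $A$ commute with each other, so the commutator of the components of $\vec L'$ is the second quantization of Eq.~(\ref{Om}). Put $\widehat\Omega^k=\int d^3x\,\psi^\dagger\Omega^k\psi$. On physical states $\vec G'=\vec K-\vec L'$, and therefore
\begin{align}\label{alg}
[L'^i,L'^j]&=i\epsilon^{ijk}(L'^k+\widehat\Omega^k),\nonumber\\
[G'^i,G'^j]&=i\epsilon^{ijk}(G'^k+\widehat\Omega^k),\\
[L'^i,G'^j]&=-i\epsilon^{ijk}\,\widehat\Omega^k.\nonumber
\end{align}
Thus $\vec\Omega$ measures the failure of the quark algebra, the failure of the gluon algebra, and the failure of the two parts to commute.

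The violations cancel in $\vec L'+\vec G'$ for all fields. The extra term found in Ref.~\cite{sd} equals $i\epsilon^{ijk}(\widehat\Omega^k-G^k)$ after an integration by parts, allowing for the sign convention used there for $\vec B$. Equation~(\ref{alg}) shows that it is canceled exactly when the commutators of the electric field are retained.

\section{REDUCING THE VIOLATION}

Fix $A\in{\cal A}_\Lambda$, and in this section let $a$ be its restriction to the sphere of radius $r$. Then $\|b\|\le\Lambda$. Along the paths in (b), $a$ depends continuously on $(s,r)$ in $C^\infty$. It tends to zero in $C^\infty$ as $r\to0$, and it vanishes for large $r$. We will replace $a$ by a new potential $a'$ and set
\begin{equation}\label{replace}
\vec\Phi=\hat x\times(\vec a-\vec a\,').
\end{equation}
This defines an admissible orbital rule provided that the map $a\mapsto a'$ is continuous in $C^\infty$, commutes with gauge transformations and rotations, and sends $0$ to $0$. By Eq.~(\ref{Omega}), its violation is the norm of the curvature of $a'$.

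\subsection*{Fields below the Dirac value}

Suppose $\Lambda<1/2$. We use holomorphic frames, in the spirit of the Karabali--Nair parametrization \cite{kn}. The equation
\begin{equation}\label{hol}
\left(D_\theta+\frac{i}{\sin\theta}D_\phi\right)z=0
\end{equation}
defines a holomorphic structure on the color bundle over the sphere. By Grothendieck's theorem \cite{groth}, this bundle is a sum of holomorphic line bundles, whose integer degrees $k_j$ add up to zero. The Chern--Weil formula for a holomorphic line subbundle gives
\begin{equation}
2\pi k_j\le\int\|b\|\,\omega\le4\pi\Lambda<2\pi ,
\end{equation}
because the second fundamental form contributes with a negative sign. Hence every $k_j$ is zero. Equation~(\ref{hol}) then has an $N$-dimensional space of regular solutions, and any basis of it is linearly independent at each point.

Choose an $L^2$-orthonormal basis as the columns of a matrix $M(\hat x)$, and define
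\begin{equation}\label{exact}
V=(MM^\dagger)^{-1/2}M,\qquad a'=iV\,dV^{-1},\qquad
\vec\ell=V\,(-i\vec x\times\vec\nabla)\,V^{-1}.
\end{equation}
The matrix $V$ is unitary. A change of orthonormal basis multiplies it on the right by a constant unitary matrix, which does not affect $a'$. A gauge transformation sends $M$ to $UM$ and $V$ to $UV$. The construction commutes with rotations, since these preserve the complex structure and the area form. The kernel of a family of elliptic operators varies continuously when its dimension is constant, so $a\mapsto a'$ is continuous. Finally, $a'=a$ when $a$ is flat.

The rule (\ref{exact}) is therefore admissible. It is unitarily equivalent to the free orbital operator, so $\vec\Omega=0$ and the eigenvalues of $\ell^3$ are integers.

\subsection*{Arbitrary field strength}

For general $\Lambda$ we use the Yang--Mills heat flow $\partial_ta=-D^*(b\,\omega)$ on the sphere. We need three published facts.
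\begin{enumerate}
\item[(i)] For smooth initial data on a compact Riemann surface, the flow has a unique smooth solution for all $t\ge0$ \cite{don,rade}. It is obtained from Donaldson's strictly parabolic flow of Hermitian metrics, and so depends continuously in $C^\infty$ on the initial data over bounded time intervals.
\item[(ii)] As $t\to\infty$, the solution converges in the Sobolev space $H^1$ to a Yang--Mills connection \cite{rade}. In particular $b(t)\to b_\infty$ in $L^2$.
\item[(iii)] A Yang--Mills connection on $S^2$ is gauge equivalent to a direct sum of Dirac monopoles \cite{ab}. The eigenvalues of $b_\infty$ are thus constants in $\frac12\mathbb Z$.
\end{enumerate}

Along the flow $\partial_tb=\vec D^2b$. Let $y$ solve the scalar heat equation with $y(t_0)=\|b(t_0)\|$. The matrices $y\mathbf 1\pm b$ solve the covariant heat equation and are nonnegative at $t_0$. By the maximum principle they remain so, which gives
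\begin{equation}\label{kato}
\|b(t_0+t)\|\le e^{t\Delta}\|b(t_0)\|\qquad\hbox{pointwise}.
\end{equation}
It follows that $\mu(t)=\max_{S^2}\|b(t)\|$ is nonincreasing. Hence $\|b_\infty\|\le\Lambda$, and (iii) improves this to $\|b_\infty\|\le n/2$. The operator $e^{\Delta}$ is bounded from $L^2$ to $C^0$, so Eq.~(\ref{kato}) and (ii) give $\lim_{t\to\infty}\mu(t)\le n/2$.

Fix $\varepsilon>0$ and stop the flow at the finite time
\begin{equation}
\tau(a)=\min\{t\ge0:\ \mu(t)+\varepsilon e^{-t}\le n/2+2\varepsilon\}.
\end{equation}
The function $\mu(t)+\varepsilon e^{-t}$ is jointly continuous in $(a,t)$ and strictly decreasing in $t$, so $\tau$ is continuous. It is also invariant under gauge transformations and rotations. The flow commutes with these operations by uniqueness, and it fixes $a=0$. Therefore $a'=a(\tau(a))$ gives an admissible orbital rule with $|\vec\Omega|\le n/2+2\varepsilon$. Letting $\varepsilon\to0$ proves
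\begin{equation}\label{upper}
\delta(\Lambda)\le\delta_{\rm orb}(\Lambda)\le n/2 .
\end{equation}

\section{TUNNELING PATHS}

We now show that a small violation would allow one to construct a color frame that unwinds $U$. The idea of trivializing a bundle of small curvature by holonomy comes from Gromov's estimates of K-area \cite{gromov}. The orbital part of Theorem 2 is essentially his estimate; see also Savelyev \cite{sav}, who relates it to Yang--Mills theory on $S^2$. For $q\ne0$ the curvature $b$ need not be small, so we work on the rotation group instead of the sphere.

Let $Q$ be the rectangle $0\le t\le2\pi$, $0\le\beta\le\pi$. Let $R(t,\beta)$ be the rotation through the angle $t$ about $\xi=(\sin\beta,0,\cos\beta)$, and put
\begin{equation}\label{sweep}
\hat x(t,\beta)=R(t,\beta)\,e_3 .
\end{equation}
The boundary $\partial Q$ is mapped to the north pole $e_3$. Every other point is covered exactly once, since it lies on the single circle with $\cot\beta=\hat x_1/(1-\hat x_3)$. Thus Eq.~(\ref{sweep}) identifies $Q/\partial Q$ with $S^2$.

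The angular velocities of $R$ in the $t$ and $\beta$ directions are $\xi$ and
\begin{equation}
\eta=\sin t\;\xi'+(1-\cos t)\,\xi\times\xi' ,
\end{equation}
where $\xi'=\partial_\beta\xi$. They satisfy $\partial_t\eta-\partial_\beta\xi=\xi\times\eta$ and $|\xi\times\eta|=2\sin(t/2)$. At fixed $(s,r)$ define
\begin{equation}
\nabla_t=\partial_t+i\xi\cdot\vec W(r\hat x),\qquad
\nabla_\beta=\partial_\beta+i\eta\cdot\vec W(r\hat x).
\end{equation}
On functions of $\hat x$ these act as $i\xi\cdot\vec\ell$ and $i\eta\cdot\vec\ell$. Equation~(\ref{Om}) therefore gives
\begin{equation}
[\nabla_t,\nabla_\beta]=i(\xi\times\eta)\cdot\vec\ell-[\xi\cdot\vec\ell,\eta\cdot\vec\ell\,]
=-i(\xi\times\eta)\cdot\vec\Omega .
\end{equation}

Let $P(t,\beta)\in U(N)$ solve $\nabla_tP=0$ with $P(0,\beta)=1$, and let $h(\beta)=P(2\pi,\beta)$. Then $\nabla_t\nabla_\beta P=-i(\xi\times\eta)\cdot\vec\Omega\,P$. Since $\eta=0$ at $t=0$ and at $t=2\pi$, integration in $t$ yields
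\begin{equation}\label{stokes}
\|\partial_\beta h\|\le\int_0^{2\pi}\|(\xi\times\eta)\cdot\vec\Omega\|\,dt .
\end{equation}
On the two remaining sides of $Q$ we have $P(t,0)=e^{-itq_0}$ and $P(t,\pi)=e^{itq_0}$, where $q_0=q(re_3)$.

We measure lengths in $U(N)$ with the operator norm. A matrix joined to $1$ by a path of length less than $\pi$ has no eigenvalue $-1$. Otherwise the path would carry a unit vector to its antipode along a curve shorter than $\pi$.

Suppose that $|\vec\Omega|<1/8$ everywhere. Since $\int_0^{2\pi}2\sin(t/2)\,dt=8$, the path $h$ has length less than $\pi$. Hence $h(0)^{-1}h(\pi)=e^{4\pi iq_0}$ has no eigenvalue $-1$, and $q_0$ has no eigenvalue $\pm1/4$. This holds for all $r$, and $q_0\to0$ as $r\to0$, so $\|q_0\|<1/4$ by continuity. The sides $\beta=0$ and $\beta=\pi$ are therefore paths from $1$ of length less than $\pi/2$. Each point of $h$ is at a distance less than $\pi/2$ from one of its endpoints. We conclude that
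\begin{equation}\label{noeig}
P\hbox{ has no eigenvalue }-1\hbox{ on }\partial Q .
\end{equation}

Suppose instead that $\vec\ell$ is orbital and $|\vec\Omega|<1/2$ everywhere. Then $q_0=0$, so $P=1$ on three sides of $Q$ and $h$ is a loop based at $1$. Now $\vec\Omega=\hat x\,b$, and $|(\xi\times\eta)\cdot\hat x|\,dt\,d\beta$ is the area element of the sphere. By Eq.~(\ref{stokes}) the loop has length at most $\int\|b\|\,\omega<2\pi$, and (\ref{noeig}) follows again.

In either case the principal logarithm $X=\log P$ is defined and continuous on $\partial Q$. Extend it into $Q$ linearly along the rays from the center, where we set $X=0$. The unitary matrix $Pe^{-X}$ equals $1$ on $\partial Q$, so it defines a continuous function $V_s(r\hat x)$. This function is continuous in $(s,r)$ as well. It tends to $1$ as $r\to0$ and $r\to\infty$, because $\vec W_s\to0$ there. Thus $V_s$ is a homotopy of maps from $S^3=\mathbb R^3\cup\{\infty\}$ to $U(N)$.

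Under $\vec\ell\to U\vec\ell\,U^{-1}$ we have $P\to U(r\hat x)PU(re_3)^{-1}$, and $X$ is conjugated by $U(re_3)$. Consequently
\begin{equation}
V_1(\vec x)=U(\vec x)\,V_0(\vec x)\,U(re_3)^{-1}.
\end{equation}
Winding numbers add under multiplication. The last factor depends only on $r$ and has winding number zero, while $V_0$ and $V_1$ are homotopic. So $U$ has winding number zero, contrary to the hypothesis. This proves both inequalities in Theorem 2.

\section{AXIALLY SYMMETRIC FIELDS}

To reach the higher steps of Theorem 1, we construct for each integer $n\ge1$ an axially symmetric tunneling path that stays inside ${\cal A}_{n/2}$. We then bound the violation of every admissible rule on this path.

\subsection*{The path}

The fields lie in the upper left $SU(2)$ block. Choose a smooth function $\Theta$ on $[0,\pi]$ that vanishes near $0$ and satisfies
\begin{equation}\label{Theta}
\Theta(\pi-\theta)=\pi-\Theta(\theta),\qquad 0\le\Theta'\le\sqrt2,\qquad
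\Theta\le\theta\ \hbox{ on }[0,\pi/2].
\end{equation}
For example, take $\Theta'$ to be symmetric about $\pi/2$, zero near $0$, nondecreasing on $[0,\pi/2]$, at most $\sqrt2$, and of mean value $1$. Define
\begin{align}
\Gamma&=\sin\Theta\,(\sigma_1\cos n\phi+\sigma_2\sin n\phi)+\sigma_3\cos\Theta,\nonumber\\
\nu&=n\sin\Theta\,d\Theta\wedge d\phi,\qquad
\alpha=n(\cos\Theta-\cos\theta)\,d\phi .
\end{align}
These are smooth on the sphere, including the poles, and
\begin{equation}
\Gamma^2=1,\qquad \Gamma\,d\Gamma=-d\Gamma\,\Gamma,\qquad
d\Gamma\wedge d\Gamma=2i\Gamma\nu,\qquad d\alpha=n\omega-\nu .
\end{equation}
Let $f(r)$ be smooth and nonincreasing, equal to $\pi$ near $r=0$ and to $0$ for large $r$. Put
\begin{equation}\label{path}
U=e^{if\Gamma},\qquad \chi=4s(1-s)\sin^2f,\qquad
A_s=is\,U\,dU^{-1}-\tfrac12\chi\,\alpha\,\Gamma .
\end{equation}
This is a smooth path of potentials supported in a fixed shell. It runs from $A_0=0$ to the pure gauge $A_1=iU\,dU^{-1}$, and $0\le\chi\le1$.

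On a sphere, the first term of $A_s$ is $a_0=(p_1+ip_2\Gamma)\,d\Gamma$, with $p_1=s\sin f\cos f$ and $p_2=s\sin^2f$. These coefficients obey $p_1^2+p_2^2-p_2=-\chi/4$, so
\begin{align}
da_0-ia_0\wedge a_0&=2(p_1^2+p_2^2-p_2)\,\Gamma\nu=-\tfrac12\chi\,\Gamma\nu,\nonumber\\
d\Gamma-i[a_0,\Gamma]&=Z\,d\Gamma,\qquad Z=1-2p_2+2ip_1\Gamma,\qquad ZZ^\dagger=1-\chi .\label{Z}
\end{align}
With the second term of $A_s$ included, the curvature on the sphere is $-\frac12\chi(n\Gamma\omega-\alpha\wedge Z\,d\Gamma)$. That is,
\begin{equation}\label{Br}
r^2B_r=-\frac{n\chi}{2}\left(\Gamma+\frac{\cos\Theta-\cos\theta}{\sin\theta}\,Z\,\partial_\theta\Gamma\right).
\end{equation}
The two matrices in the parentheses are Hermitian and anticommute. By Eq.~(\ref{Theta}), $\|\partial_\theta\Gamma\|\le\sqrt2$. On the northern hemisphere $0\le\cos\Theta-\cos\theta\le1-\cos\theta\le\sin\theta$, and by symmetry $|\cos\Theta-\cos\theta|\le\sin\theta$ everywhere. It follows that
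\begin{equation}
\|r^2B_r\|^2\le\frac{n^2}{4}\,\chi^2\,[1+2(1-\chi)]\le\frac{n^2}4 ,
\end{equation}
so the path lies in ${\cal A}_{n/2}$.

\subsection*{The lower bound}

Let $\vec\Phi$ be admissible on ${\cal A}_\Lambda$, with $\Lambda\ge n/2$. Suppose that $|\vec\Omega|\le c$ along the path (\ref{path}).

We first reduce to $SU(2)$. For $N>2$, each $A_s$ is invariant under the constant transformations ${\rm diag}(e^{i(N-2)\gamma}\mathbf 1_2,e^{-2i\gamma}\mathbf 1_{N-2})$. By (a), $\vec W$ is then block diagonal. For every $N\geq2$ we keep the traceless part of its upper $2\times2$ block. By Eq.~(\ref{Omega}), this replaces $\vec\Omega$ by the traceless part of its own upper block, which does not increase $|\vec\Omega|$. It also preserves the orbital property. From now on $a$, $b$ and $q$ refer to this reduced operator.

The matrices $\vec\Phi[0]$ commute with all constant gauge transformations and are multiples of the identity. The reduced operator therefore has
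\begin{equation}\label{ends}
a=0,\ \ q=0\quad(s=0),\qquad\qquad a=iU\,dU^{-1},\ \ q=0\quad(s=1).
\end{equation}
We identify a traceless Hermitian matrix $u=u_a\sigma_a$ with a vector in $\mathbb R^3$. Then $\|u\|$ is its Euclidean length and $\|[u,v]\|=2\|u\times v\|$.

Each $A_s$ is invariant under rotation about $e_3$ combined with a constant color rotation. By (a), each of $X=a_\theta,a_\phi,q$ obeys $\partial_\phi X=-i[\frac n2\sigma_3,X]$. As is usual for symmetric gauge fields \cite{fm}, we introduce $m=\frac n2\sigma_3+a_\phi$. It equals $\frac n2\sigma_3$ at both poles, and
\begin{equation}\label{m}
D_\theta m=b\sin\theta,\qquad D_\phi q=-i[m,q].
\end{equation}
The useful combinations are
\begin{equation}
u=m+(1-\cos\theta)\,q,\qquad v=m-(1+\cos\theta)\,q .
\end{equation}
Equations (\ref{Omega}) and (\ref{m}) express their derivatives and their commutator through the orthonormal components of $\vec\Omega$ alone:
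\begin{align}\label{uv}
D_\theta u&=\sin\theta\;\Omega_r-(1-\cos\theta)\,\Omega_\theta,\nonumber\\
D_\theta v&=\sin\theta\;\Omega_r+(1+\cos\theta)\,\Omega_\theta,\\
[u,v]&=2i\sin\theta\;\Omega_\phi .\nonumber
\end{align}
Thus $\|D_\theta u\|\le2c\sin(\theta/2)$ and $\|D_\theta v\|\le2c\cos(\theta/2)$. We have $u=\frac n2\sigma_3$ at the north pole and $v=\frac n2\sigma_3$ at the south pole. Parallel transport preserves norms, and $\int_0^{\pi/2}2\sin(\theta/2)\,d\theta=\kappa$. Hence
\begin{equation}\label{est}
\|u\|\ge\tfrac n2-\kappa c\ \ (\theta\le\tfrac\pi2),\qquad
\|v\|\ge\tfrac n2-\kappa c\ \ (\theta\ge\tfrac\pi2),\qquad
\|u\times v\|\le c\ \ (\theta=\tfrac\pi2).
\end{equation}

For each $(s,r)$ we now form a loop in $\mathbb R^3$ based at $\frac n2\sigma_3$, using the meridian $\phi=0$. It follows $u$ from the north pole to the equator, then the straight segment from $u(\pi/2)$ to $v(\pi/2)$, and then $v$ to the south pole. By (b) and (c), these loops define a continuous map $Y$ from a closed cube to $\mathbb R^3$. The coordinates of the cube are $s\in[0,1]$, $r\in[0,\infty]$ and the loop parameter.

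By (c) and Eq.~(\ref{ends}), $Y=\frac n2\sigma_3$ on five faces of the cube. On the face $s=1$,
\begin{equation}
u=v=\tfrac n2\sigma_3+iU\partial_\phi U^{-1}=\tfrac n2\,U\sigma_3U^{-1}.
\end{equation}
At $\phi=0$ the unit vector $U\sigma_3U^{-1}$ is the map (\ref{sweep}) with $t=2\pi-2f(r)$ and $\beta=\Theta(\theta)$. So $Y/\|Y\|$ has degree $\pm1$ on the boundary of the cube, and $Y$ must vanish somewhere inside.

Suppose that $c<\delta_n$, so that $n/2-\kappa c>\sqrt c$. By Eq.~(\ref{est}), the first and third pieces of each loop avoid zero. At the equator $\|u\|\|v\|>c\ge\|u\times v\|$, so $u\cdot v$ never vanishes there. It is positive at $s=0$, and hence for all $(s,r)$. The middle segment then avoids zero too, which is a contradiction. Therefore $c\ge\delta_n$.

If the operator is orbital, then $u=v=m$ and $\|D_\theta m\|\le c\sin\theta$. Integrating from the nearer pole gives $\|Y\|\ge n/2-c$, and therefore $c\ge n/2$. Together with Eqs.~(\ref{exact}) and (\ref{upper}), this proves Theorem 1.

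\subsection*{Sharpness of the path bounds}

For $n=1$ we may take $\Theta=\theta$ in Eq.~(\ref{path}), since $\Gamma=\hat x\cdot\vec\sigma$ is already smooth at the poles. Then $\alpha=0$, and $U$ is the hedgehog of winding number $\pm1$. Put $w=\sqrt{1-\chi}$. For Ji's operator on this path, $b=-\frac12(1-w^2)\Gamma$, so the largest violation is $1/2$.

Now add the radial term $q=\frac12(1-w)\Gamma$. It vanishes at $s=0,1$ and outside the shell. Equations (\ref{Omega}) and (\ref{Z}) give
\begin{equation}
(\Omega_r,\Omega_\theta,\Omega_\phi)=-\frac{1-w}{2}\left(w\Gamma,\ Z\partial_\theta\Gamma,\ \frac{Z\partial_\phi\Gamma}{\sin\theta}\right).
\end{equation}
The three matrices in the parentheses anticommute, and each has square $w^2$. Hence $|\vec\Omega|=\frac12w(1-w)$, whose maximum is $1/8$. This completes the proof of Theorem 2.

\section{DISCUSSION AND CONCLUSION}

The analogy with the monopole drawn in Ref.~\cite{sd} has an exact counterpart. For smooth fields with no monopole present, the Dirac values $1/2,1,3/2,\dots$ are the field strengths at which the least violation by an orbital operator jumps. There are three consequences.
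\begin{enumerate}
\item The condition $\vec x\cdot\vec B=0$, needed for $\vec L$ to obey the algebra, can be relaxed to $\sup r^2\|B_r\|<1/2$ by using Eq.~(\ref{exact}). The quark and gluon parts are then two commuting, gauge-invariant angular momenta. The number $1/2$ is optimal.
\item Ji's operator has violation at most $\Lambda$ on ${\cal A}_\Lambda$. It is therefore optimal among admissible orbital operators whenever $2\Lambda$ is an integer, and it is always within $1/2$ of optimal. At large $\Lambda$, a radial field term can lower the worst-case violation by at most about $15\%$. Without a bound on the fields, every admissible rule has unbounded violation.
\item Theorem 2 involves only the family of one-quark operators along a path. It thus applies also to splittings defined with the help of the electric field, as in the first paper of Ref.~\cite{chen}. No supplementary condition can make $-i\vec x\times\vec D_{\rm pure}$ gauge covariant, continuous and regular at both ends along any tunneling path.
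\end{enumerate}
The obstruction is non-Abelian. In electrodynamics, taking $\vec A_{\rm phys}$ to be the transverse part of $\vec A$ gives an admissible rule with $\vec\Omega=0$ at every field strength.

Neither half of condition (c) can be dropped. Take $V$ in Eq.~(\ref{exact}) to be the radial Wilson line from the origin. Then $\vec\Omega=0$ for all fields, and only the decay at infinity fails. With the radial Wilson line from infinity, only the condition at the origin fails.

Condition (c) can, however, be weakened in the lower bounds of Theorem 1. One has
\[
u-\tfrac n2\sigma_3=(\hat x-e_3)\cdot\vec W,\qquad v-\tfrac n2\sigma_3=-(\hat x+e_3)\cdot\vec W .
\]
Suppose that, along the path (\ref{path}), $|\vec\Phi|<n/(2\sqrt2)$ on one sphere enclosed by the shell and on one sphere enclosing it. The loops on these spheres stay at a distance less than $n/2$ from $\frac n2\sigma_3$. They can be contracted linearly without meeting zero, so the degree argument applies between the two spheres. A rule satisfying (a) and (b) can therefore evade the bounds only through a singularity at the origin or a tail at infinity whose size grows linearly with $\Lambda$.

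The results concern equal-time canonical operators of the form (\ref{Lp}). They do not cover the light-cone operators \cite{hatta}, which single out a direction and contain Wilson lines to infinity. They are independent of the objection that renormalization spoils the separate commutators \cite{jic}, since the present obstruction arises before any ultraviolet divergence. They bound the violation over field configurations and do not determine its expectation value in the nucleon. For operators with a radial term, the exact value of $\delta(\Lambda)$ between $\delta_n$ and $n/2$ remains open.

\end{document}
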